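# One-loop integrals with arbitrary complex powers at arbitrary kinematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that reduces one-loop $N$-point integrals of any tensor rank, with arbitrary complex powers of the propagators, at every kinematic point. No Gram or Cayley determinant is assumed to be non-zero. Away from explicit hyperplanes in the space of powers, all integrals reduce to one integral per non-zero principal minor of the bordered Cayley matrix, and all remaining relations come from its principal submatrices of corank one. On the hyperplanes, an explicit larger finite system is complete. For symbolic powers we also give a minimal basis, which is read off from the pattern of vanishing minors.

## 1 Introduction

This paper has two aims. The first is to extend the reduction of Bauer and Do [1]. Their algorithm covers one-, two- and three-point tensor integrals with integer powers, and it treats exceptional momenta case by case. We allow any number $N$ of propagators, any complex powers and any masses and momenta.

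The second aim is to find all relations among the integrals that remain, and from them a minimal basis. Both questions are answered in terms of the kernels of the principal submatrices of one symmetric matrix.

Section 2 explains why non-integer powers need a new method and reviews earlier work. Section 3 turns the problem into linear algebra on a lattice. Section 4 states and proves the reduction (Theorem 1) and gives the basis (Theorem 2). Two appendices contain examples.

## 2 Complex Powers: The Motivation

Non-integer powers arise from massless self-energy insertions, from Mellin–Barnes representations and from analytic regulators. They often come with massless lines and on-shell legs, where many kinematic determinants vanish. The existing methods cover this situation only in part.

- **Integer powers.** Reduction is well understood for all $N$ [2–4], including vanishing determinants [5–8]. These algorithms terminate because a propagator can be cancelled. A non-integer power never reaches zero. For the same reason, the partial fraction decompositions of [1] are not available.
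- **Complex powers in general position.** Aomoto [9] and Aomoto and Machida [10] obtained bases and recurrences for such integrals. This is the closest earlier work. It assumes non-vanishing principal minors, which a single massless line already violates.
- **General methods.** For symbolic powers, the number of master integrals is an Euler characteristic [11]. There are also algorithms that search for a basis or for symbolic reduction rules in a given family [12–14]. They do not describe the outcome for all $N$ and all kinematics.

To our knowledge, a complete finite set of relations and an explicit basis have not been given for complex powers at arbitrary kinematics.

Two ideas are borrowed. Theorem 1 is modelled on the comparison theorem for hyperplane arrangements of Esnault, Schechtman and Viehweg [15], with the "dense edges" of [16]. Our proof does not use that theorem. The sets that label the basis in Theorem 2 are the feasible sets without active orientable points in Morse's theory of delta-matroid activities [17]. They play the role that no-broken-circuit sets play for hyperplanes [18].

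## 3 The Index Lattice

### 3.1 Scalar And Tensor Integrals

Let $P_i=m_i^2-(l+q_i)^2-i\rho$ and

$$
I(\nu)=\int\frac{d^Dl}{i\pi^{D/2}}\prod_{i=1}^N P_i^{-\nu_i},\qquad \nu_0=D-\sum_{i=1}^N\nu_i .
$$

We use $\nu=(\nu_0,\dots,\nu_N)$ as independent variables, so that $D=\sum_{i=0}^N\nu_i$. Put $E=\{0,\dots,N\}$ and $n=N+1$. The bordered Cayley matrix is

$$
A_{00}=0,\qquad A_{0i}=A_{i0}=1,\qquad A_{ij}=Y_{ij}=m_i^2+m_j^2-(q_i-q_j)^2\quad(i,j\ge1).
$$

In the Schwinger representation, substitute $\alpha_i=\beta_iU$ with $U=\sum_{j\ge1}\beta_j$. Then write the resulting factor $U^{-\nu_0}$ as an integral over $\beta_0$. This gives

$$
I(\nu)=2\int_{\mathbb R_+^n}\prod_{i\in E}\frac{\beta_i^{\nu_i-1}d\beta_i}{\Gamma(\nu_i)}\;e^{-\beta^TA\beta/2}. \tag{1}
$$

Fix a base point $s\in\mathbb C^n$. Let $\mathcal N$ be the vector space with basis $[k]$, $k\in\mathbb Z^n$, where $[k]$ stands for $I(s+k)$. Define

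$$
L_i[k]=[k-e_i],\qquad R_i[k]=(s_i+k_i)[k+e_i],\qquad [L_i,R_j]=\delta_{ij}.
$$

Integration by parts in (1) gives the recurrences

$$
X_i[k]=0,\qquad X_i=L_i-\sum_jA_{ij}R_j . \tag{2}
$$

These are the usual relations with dimension shifts [4,5]. For $u\in\mathbb C^n$ we write $X_u=\sum_i u_iX_i$. The space of integrals is

$$
\mathcal H(s)=\mathcal N\Big/\sum_iX_i\,\mathcal N .
$$

It splits into two classes according to the parity of $\sum_i k_i$. Within a class, $D$ changes in steps of two.

Tensor integrals belong to the same space. Insert $e^{r\cdot l}$ in the numerator and complete the square. The Schwinger integrand acquires the factor $\exp(-r\cdot\sum_i\beta_iq_i/U-r^2/4U^2)$. Since $\beta_i$ acts as $R_i$ and $1/U$ as $L_0^{-1}$, we obtain Davydychev's formula [3] in the form

$$
\int\frac{d^Dl}{i\pi^{D/2}}\,e^{r\cdot l}\prod_{i=1}^N P_i^{-s_i-k_i}
=\exp\Big(-\sum_{i=1}^N(r\cdot q_i)R_iL_0^{-1}-\frac{r^2}{4}L_0^{-2}\Big)[k]. \tag{3}
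$$

Derivatives at $r=0$ give every polynomial numerator, including the parallel and orthogonal components used in [1]. No frame is chosen, so lightlike momenta need no separate treatment.

### 3.2 Completeness Of The Recurrences

We take (2) as the definition of the reduction problem at all kinematic points. In the Euclidean region $Y_{ij}\ge0$, $Y\ne0$, one can check that no relation for symbolic powers is lost.

Write $\beta^TA\beta/2=\sum_a\kappa_a\beta^a$ with $\kappa_a>0$. The exponent vectors $a$ span $\mathbb R^n$. Suppose $\operatorname{Re}\nu=\sum_a c_aa$ with all $c_a>0$. In the variables $x=\log\beta$, the integrand of (1) has modulus proportional to $\prod_a\exp(c_a\,a\cdot x-\kappa_ae^{a\cdot x})$, which decays exponentially. So (1) converges on an open cone, and finitely many shifts have a common domain of convergence.

Let $M(\nu)$ be (1) without its prefactors. Then (2) reads

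$$
\nu_iM(\nu)=\sum_jA_{ij}M(\nu+e_i+e_j).
$$

Take any linear relation among the $I(s+k)$ with coefficients in $\mathbb C(s)$, rewrite it for $M$, and clear denominators. The last equation lowers the degree of the coefficients, so we reach a relation $\sum_k b_kM(s+k)=0$ with constant $b_k$. The Mellin transform is injective, so all $b_k$ vanish. The original relation was therefore a consequence of (2).

## 4 One-Loop $N$-Point Integrals

From now on $A$ may be any complex symmetric matrix.

### 4.1 The Reduction

For $S\subset E$, let $A_S$ be the principal submatrix, $c(S)=\dim\ker A_S$ and $e_S=\sum_{i\in S}e_i$. Vectors in $\ker A_S$ are extended by zero. We call $S$ *regular* if $c(S)=0$; the empty set is regular. For $0\notin S$, $\det A_S$ is a modified Cayley determinant. For $0\in S\neq\{0\}$ it is a non-zero constant times a Gram determinant.

The *level* of $[k]$ is

$$
\ell(k)=\|k-e_{S(k)}\|_1+c(S(k)),\qquad S(k)=\{i:k_i\ge1\}.
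$$

Each level contains finitely many integrals. Level zero consists of the $[e_S]$ with $S$ regular. Let $\mathcal R_w$ be the finite-dimensional space spanned by the relations

$$
\begin{aligned}
&X_i[k], && \ell(k)\le w-1,\\
&X_u[k], && \ell(k)\le w+1,\quad u\in\ker A_{S(k)} .
\end{aligned}\tag{4}
$$

A *signed set* is a non-empty set $F\subset E$ with a partition $F=F_+\sqcup F_-$. Put

$$
s(F)=\sum_{i\in F_+}s_i-\sum_{i\in F_-}s_i,\qquad
W_F=\{X_u:\ \operatorname{supp}u\subset F_+,\ \operatorname{supp}Au\subset F_-\}.
$$

We call $F$ *dense* if it is not a disjoint union of two signed sets $G,G'$ with $W_F=W_G\oplus W_{G'}$. Single indices, with either sign, are dense.

Finally, let $w(s)$ be the maximum of $-\sum_\alpha s(G_\alpha)$ over all families of disjoint dense sets with $s(G_\alpha)\in\mathbb Z$. The empty family is allowed, so

$$
0\le w(s)\le\sum_i|\operatorname{Re}s_i| . \tag{5}
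$$

**Theorem 1.** *Let $A$ and $s$ be arbitrary.*

*(a) The relations $\mathcal R_w$ involve only integrals of level at most $w$. For $w\ge w(s)$,*

$$
\mathcal H(s)\cong\operatorname{span}\{[k]:\ell(k)\le w\}/\mathcal R_w .
$$

*For $w>w(s)$, the relations $\mathcal R_w$ express every integral of level $w$ through integrals of lower level.*

*(b) Suppose that $s(F)$ is not a negative integer for any dense $F$. Then $\mathcal H(s)$ is spanned by the $[e_S]$ with $S$ regular. A complete set of relations among them consists of one relation for each $T\subset E$ with $c(T)=1$:*

$$
\sum_{i\in T}u_i\,[e_T-e_i]=\sum_{j\notin T}(Au)_j\,s_j\,[e_T+e_j],\qquad \ker A_T=\mathbb Cu . \tag{6}
$$

*(c) For symbolic $s$, the reduction to level zero can be done with denominators that are products of linear forms $s(F)+p$, with $F$ dense and $p$ a positive integer.*

The algorithm is therefore as follows. Remove the numerator with (3), lower the level step by step with (4), and solve the last finite system, which in case (b) is (6).

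### 4.2 Proof Of Theorem 1

We attach a complex to the recurrences and show that its part above level $w$ has no homology.

#### 4.2.1 The complex and its filtrations

The commutator is a symplectic form on $V=\operatorname{span}(L_i,R_i)$. Since $A$ is symmetric, the $X_i$ commute, and their span $\mathcal X$ is a Lagrangian subspace of $V$. This is the only property we use. The proof thus applies to any Lagrangian $\mathcal X$, which will be needed in section 4.3.

On $\Lambda=\bigwedge\mathcal X$, let $\varepsilon(z)$ be exterior multiplication by $z\in\mathcal X$, and let $\iota(f)$ be contraction with $f\in\mathcal X^*$. The Koszul complex is

$$
K=\mathcal N\otimes\Lambda,\qquad d=\sum_iX_i\,\iota(X_i^*),
$$

where $X_i^*$ is the dual basis. We have $H_0(K)=\mathcal H(s)$, and for $z\in\mathcal X$, $v\in V$,

$$
d\,\varepsilon(z)+\varepsilon(z)\,d=z,\qquad dv-vd=\iota([\,\cdot\,,v]). \tag{7}
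$$

Given $S\subset E$, define outward operators, inward operators and heights by

$$
(\mathsf O_i,\mathsf I_i,\lambda_i)=
\begin{cases}(R_i,\ L_i,\ k_i-1),& i\in S,\\ (L_i,\,-R_i,\,-k_i),& i\notin S.\end{cases}
$$

Then $\mathsf O_i$ raises $\lambda_i$ by one and $\mathsf I_i$ lowers it by one. Moreover

$$
[\mathsf I_i,\mathsf O_j]=\delta_{ij},\qquad \mathsf O_i\mathsf I_i[k]=(\pm s_i+\lambda_i)[k], \tag{8}
$$

with the upper sign for $i\in S$. Put $\lambda_S=\sum_{i\in E}\lambda_i$ and

$$
W_S=\mathcal X\cap\operatorname{span}(\mathsf I_i:i\in E)=\{X_u:u\in\ker A_S\}.
$$

Thus $\dim W_S=c(S)$. In the same way, for a signed set, $W_F=\mathcal X\cap\operatorname{span}(\mathsf I_i:i\in F)$ for any $S$ with $S\cap F=F_+$.

Choose a basis of $\mathcal X$ that contains a basis of $W_S$. The *distance* of an exterior monomial is the number of basis vectors of $W_S$ that it omits, plus the number of other basis vectors that it contains. Let $\Phi^S_p$ be the span of the monomials of distance at most $p$. Then $\Phi^S_p=0$ for $p<0$ and $\Phi^S_n=\Lambda$.

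Equivalently, $\Phi^S_p$ is spanned by the results of applying at most $p$ operators $\varepsilon$ or $\iota$ to the line $\det W_S$. So it does not depend on the basis. Every $\varepsilon(z)$ and $\iota(f)$ maps $\Phi^S_p$ into $\Phi^S_{p+1}$. They map it into $\Phi^S_{p-1}$ if $z\in W_S$, or if $f$ vanishes on $W_S$.

**Lemma 1.** *If $S$ and $S'$ differ in one index $i$, then $|c(S)-c(S')|\le1$ and $\Phi^S_p\subset\Phi^{S'}_{p+1}$.*

*Proof.* The intersection $W_S\cap W_{S'}$ consists of the elements of either space that have no component at $i$. It has codimension at most one in each. It cannot have codimension one in both, because two elements with non-zero components at $i$ would then fail to commute. So the two spaces are equal, or one is a hyperplane in the other. Hence $\det W_S$ is obtained from $\det W_{S'}$ by at most one operator $\varepsilon$ or $\iota$. ∎

Fix an integer $w$. We assume one of the following:

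$$
w\ge w(s);\qquad\text{or}\qquad w=-1\ \text{ and }\ s(F)\notin\mathbb Z\ \text{ for all dense }F. \tag{H}
$$

The second case will be used for Theorem 2. Define

$$
K^S=\bigoplus_k\,[k]\otimes\Phi^S_{w-\lambda_S(k)} .
$$

This is a subcomplex. To see it, write $d=\sum_i\big(\mathsf O_i\,\iota(o_i)+\mathsf I_i\,\iota(f_i)\big)$, where $o_i$ and $f_i$ are the coordinate functions on $\mathcal X$. The $o_i$ vanish on $W_S$, so neither type of term raises the sum of height and distance.

More generally, let $t$ be a word of length $n$ in the four letters $+,-,\cap,\Sigma$. It selects a set $S=S(t,k)$ at each lattice point:

| $t_i$ | $+$ | $-$ | $\cap$ | $\Sigma$ |
|---|---|---|---|---|
| $i\in S$ | always | never | iff $k_i\ge1$ | iff $k_i\le0$ |

Let $K^t$ be the direct sum over $k$ of $[k]\otimes\Phi^S_{w-\lambda_S(k)}$, with $S=S(t,k)$.

Changing $t_i$ from $\cap$ to $\Sigma$ lowers $\lambda_S(k)$ by $|2k_i-1|\ge1$. By Lemma 1, it can only enlarge the subspace at $k$. Therefore, varying one letter and keeping the others fixed,

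$$
K^{\cap}=K^+\cap K^-,\qquad K^{\Sigma}=K^++K^- .
$$

By induction all $K^t$ are subcomplexes, and we have exact sequences of complexes

$$
0\to K/K^{\cap}\to K/K^+\oplus K/K^-\to K/K^{\Sigma}\to0 . \tag{9}
$$

Write $K_{\le w}$ for the subcomplex with word $\cap\cdots\cap$. These subcomplexes are defined for every $w$, and they exhaust $K$.

In $\Lambda$, the element $1$ has distance $c(S)$. The degree-one monomials have distance $c(S)-1$ if they lie in $W_S$, and $c(S)+1$ otherwise. So the degree-zero part of $K_{\le w}$ is spanned by the integrals of level at most $w$, and the image of its degree-one part is exactly $\mathcal R_w$.

#### 4.2.2 A homotopy

**Lemma 2.** *Assume (H). Let $t$ have letters $\pm$ on a non-empty set $F$ and $\Sigma$ elsewhere. Then $Q=K/K^t$ is acyclic.*

*Proof.* The letters make $F$ a signed set. Decompose it into dense sets $G_\alpha$ with $W_F=\bigoplus_\alpha W_{G_\alpha}$. If some $s(G_\alpha)$ is not an integer, put $G=G_\alpha$. Otherwise put $G=F$; in this case $s(F)\ge-w$ by (H).

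Call $S$ *compatible* if $S\cap F=F_+$. Then $K^t$ is the sum of the $K^S$ over compatible $S$. For $i\in F$, the symbols $\mathsf O_i,\mathsf I_i,\lambda_i$ mean the same for all such $S$. Let $\lambda_F$ and $\lambda_G$ be the sums of the $\lambda_i$ over $F$ and $G$.

A letter $\Sigma$ contributes $\lambda_i\le-1$. So the part of $Q$ at $k$ has a basis of monomials whose distance $\delta$, taken for $S(t,k)$, satisfies

$$
\delta>w-\lambda_F(k)+n-|F| . \tag{10}
$$

Since $\delta\le n$, the height $\lambda_F$ is bounded below on $Q$.

*Choice of bases.* Take a basis $y_1,\dots,y_{|G|}$ of $\operatorname{span}(\mathsf I_i:i\in G)$ whose first $b$ elements are a basis of $W_G$. Let $x_a\in\operatorname{span}(\mathsf O_i:i\in G)$ be the dual basis, $[y_a,x_{a'}]=\delta_{aa'}$. Then

$$
\sum_ax_ay_a=\sum_{i\in G}\mathsf O_i\mathsf I_i .
$$

Let $V'$ be spanned by the $\mathsf I_i$ with $i\in F$ and by the $L_j,R_j$ with $j\notin F$. This is the symplectic complement of $\operatorname{span}(\mathsf I_i:i\in F)$. Hence the symplectic complement of $W_F$ is $\mathcal X+V'$.

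For $a>b$, the operator $x_a$ commutes with $W_F$. We can therefore write

$$
x_a=z_a+v_a,\qquad z_a\in\mathcal X,\quad v_a\in V' .
$$

Because $W_G\subset\mathcal X\cap V'$, we may change $z_a$ by an element of $W_G$ so that $[z_a,x_{a'}]=0$ for all $a'\le b$. For $a\le b$ put $z_a=y_a$. Define functionals on $\mathcal X$ by

$$
g_a=[\,\cdot\,,x_a]\quad(a\le b),\qquad g_a=-[\,\cdot\,,y_a]\quad(a>b).
$$

With these choices, $g_a(z_{a'})=\delta_{aa'}$ for all $a,a'$.

*The homotopy.* Put

$$
h=\sum_{a\le b}x_a\,\varepsilon(z_a)+\sum_{a>b}y_a\,\varepsilon(z_a).
$$

Let $S$ be compatible. In the first sum, $x_a$ raises $\lambda_S$ by one and $\varepsilon(z_a)$ lowers the distance by one, since $z_a\in W_S$. In the second sum, $y_a$ lowers $\lambda_S$ by one and $\varepsilon(z_a)$ raises the distance by at most one. So $h$ preserves every compatible $K^S$, and it acts on $Q$. From (7) and (8),

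$$
dh+hd=s(G)+\lambda_G+B-\sum_{a>b}v_ay_a, \tag{11}
$$

where

$$
B=\sum_{a\le b}\iota(g_a)\varepsilon(z_a)+\sum_{a>b}\varepsilon(z_a)\iota(g_a).
$$

The last term of (11) strictly lowers $\lambda_F$, and $\lambda_F$ is bounded below on $Q$. Hence (11) is invertible on $Q$ as soon as $s(G)+\lambda_G+B$ is invertible at each lattice point.

*The eigenvalues.* Let $\mathcal X'$ be the common kernel of the $g_a$. It has dimension $n-|G|$. For compatible $S$, the space $W_S$ contains $z_1,\dots,z_b$, and it is annihilated by the $g_a$ with $a>b$. Thus

$$
W_S=\operatorname{span}(z_1,\dots,z_b)\oplus(W_S\cap\mathcal X').
$$

Complete the $z_a$ to a basis of $\mathcal X$ by a basis of $\mathcal X'$ adapted to $W_S\cap\mathcal X'$. On the resulting monomials $B$ is diagonal. Its eigenvalue $\gamma$ counts the omitted $z_a$ with $a\le b$ and the present $z_a$ with $a>b$. In particular

$$
\delta\le\gamma+n-|G| . \tag{12}
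$$

If $s(G)\notin\mathbb Z$, the eigenvalues $s(G)+\lambda_G+\gamma$ cannot vanish. Otherwise $G=F$, and (10) and (12) give $\lambda_F+\gamma\ge w+1$. The eigenvalues are then at least $s(F)+w+1\ge1$.

So $dh+hd$ is an invertible chain map on $Q$ that is homotopic to zero, and $Q$ is acyclic. ∎

#### 4.2.3 End of the proof

By Lemma 2, (9) and induction on the number of letters $\cap$, the complex $K/K^t$ is acyclic for every word that contains a letter $+$ or $-$. Applying (9) once at each index now gives

$$
H_j(K/K_{\le w})\cong H_{j+n}\big(K/K^{\Sigma\cdots\Sigma}\big). \tag{13}
$$

For the word $\Sigma\cdots\Sigma$ we have $\lambda_S(k)\le-n$ at every $k$. If $w\ge0$, this gives $K^{\Sigma\cdots\Sigma}=K$. Hence

$$
K_{\le w}\to K\ \text{ is an isomorphism on homology for all } w\ge w(s). \tag{14}
$$

In degree zero this is the isomorphism in (a). For $w>w(s)$, (14) holds for both $w$ and $w-1$. So $K_{\le w}/K_{\le w-1}$ is acyclic, which gives the last statement of (a).

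Under the hypothesis of (b) we have $w(s)=0$. The subcomplex

$$
C=K_{\le0}=\bigoplus_{S\subset E}[e_S]\otimes\det W_S \tag{15}
$$

has one generator for each $S$, in degree $c(S)$. Its differential from degree one to degree zero is (6). This proves (b).

For (c), fix $w\ge1$. Consider the matrix of coefficients of the level-$w$ integrals in (4). Its entries are polynomials in $s$. By (a), it has full rank outside the countably many hyperplanes $s(F)+p=0$.

Each irreducible component of the common zero set of its maximal minors therefore lies in one of these hyperplanes. By the Nullstellensatz, the ideal of maximal minors contains a product of the forms $s(F)+p$. Cramer's rule then solves the system with this product as denominator. Induction on the level completes the proof. ∎

### 4.3 The General Case: Symbolic Powers

We now solve (6). Let $\mathcal B$ be the family of regular sets $S$ such that

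$$
\text{for every } i\in E \text{ there is a } j\le i \text{ with } S\,\triangle\,\{i,j\}\ \text{regular}. \tag{16}
$$

Here $\triangle$ is the symmetric difference, and $\{i,i\}=\{i\}$.

**Theorem 2.** *For every $A$, the integrals $[e_S]$ with $S\in\mathcal B$ form a basis of $\mathcal H$ over $\mathbb C(s)$. Each parity class contains*

$$
\mu=\frac12\sum_{S\subset E}(-1)^{c(S)} \tag{17}
$$

*of them. Each class also has dimension $\mu$ at every numerical $s$ such that $s(F)\notin\mathbb Z$ for all dense $F$.*

The integral $[e_S]$ has dimension $|S|+\sum_is_i$, and its propagator powers are raised by one on the lines in $S$. By section 3.2, in the Euclidean region these master integrals are linearly independent over $\mathbb C(s)$ as functions.

*Proof.* We first restate the definition: $S\in\mathcal B$ if and only if $\mathcal X$ contains no element of the form

$$
L_i+\sum_{j>i}a_j\mathsf I_j\qquad\text{or}\qquad R_i+\sum_{j>i}a_j\mathsf I_j . \tag{18}
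$$

If $S$ is not regular, any non-zero element of $W_S$ is a multiple of such an element. If $S$ is regular, $\mathcal X$ has a basis $\mathsf O_i-\sum_jb_{ij}\mathsf I_j$ with $b$ symmetric. An element (18) then exists exactly when $b_{ij}=0$ for all $j\le i$. Also $W_{S\triangle J}\cong\ker b_J$ for $J\subset E$. So $S\triangle\{i\}$ is regular iff $b_{ii}\ne0$. When $b_{ii}=0$, the set $S\triangle\{i,j\}$ is regular iff $b_{ij}\ne0$. This proves the equivalence with (16).

Let $\bar C$ be the quotient of $C$ by the span of the $[e_S]$, $S\in\mathcal B$, which lie in degree zero. We claim that for every Lagrangian $\mathcal X$ the complex $\bar C$ is acyclic for generic $s$. It is finite and depends polynomially on $s$, so one value of $s$ suffices. We use induction on the number of indices. With no indices, $\bar C=0$. Let $e$ be the largest index.

*Case 1: $L_e\in\mathcal X$ or $R_e\in\mathcal X$.* Then $\mathcal B$ is empty. Choose $s$ with $s(F)\notin\mathbb Z$ for all dense $F$. Both $L_e$ and $R_e$ are then invertible on $\mathcal N$, and by (7) one of them is homotopic to zero. So $K$ is acyclic, and by (14) so is $C$.

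*Case 2: neither operator lies in $\mathcal X$.* Let $\mathcal X^-$ be obtained from the elements of $\mathcal X$ without an $L_e$ component by dropping their $R_e$ component. Define $\mathcal X^+$ in the same way, with $L_e$ and $R_e$ exchanged. In this case both dropping maps are injective, and $\mathcal X^\pm$ are Lagrangian on the remaining indices. By (18),

$$
\mathcal B(\mathcal X)=\mathcal B(\mathcal X^-)\sqcup\{S\cup\{e\}:S\in\mathcal B(\mathcal X^+)\}.
$$

Now set $s_e=0$. Then $R_e[e_S]=0$ for $e\notin S$. So the sets without $e$ span a subcomplex of $\bar C$ isomorphic to $\bar C(\mathcal X^-)$, and the quotient is $\bar C(\mathcal X^+)$. By induction both are acyclic for generic values of the other $s_i$. This proves the claim.

Thus the $[e_S]$, $S\in\mathcal B$, form a basis of $H_0(C)$ over $\mathbb C(s)$. For $w\ge1$ the finite complexes $K_{\le w}/K_{\le w-1}$ are acyclic at $s=0$, hence also over $\mathbb C(s)$. So $H_0(C)=\mathcal H$.

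It remains to count. Let $s(F)\notin\mathbb Z$ for all dense $F$, and use (13) with $w=-1$. We have $K_{\le-1}=0$, and $\Lambda$ vanishes above degree $n$. Therefore $H_j(K)=0$ for $j>0$. By (14), $\dim\mathcal H(s)$ is the Euler characteristic $\sum_S(-1)^{c(S)}$ of $C$.

The differential preserves the parity of $\sum_ik_i$ plus the degree. On (15) this is the parity of $|S|+c(S)$. The Euler characteristics of the two classes differ by $\sum_S(-1)^{|S|}=0$, which gives (17). ∎

For generic kinematics only $S=\{0\}$ is not regular, and $\mu=2^N-1$. The number (17) alone can also be derived from the Euler characteristic of [11] by inclusion and exclusion. Special cases of it were computed in [19]. The new results are the relations, the reduction and the basis.

With symbolic powers, a single application of (4) is enough. By Lemma 1, every neighbour $[e_S\pm e_i]$ of a master integral has level at most one, and there are at most $n2^n$ integrals of level one. Solving $\mathcal R_1$ therefore gives matrices that express the masters at $s\pm e_i$ through those at $s$. A product of $\|k\|_1$ such matrices, with shifted arguments, expresses the masters at $s+k$ through those at $s$.

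### 4.4 Special Values Of The Powers

#### 4.4.1 The case of powers close to integers

Let $D=4-2\epsilon$ and $\nu_i=n_i+a_i\epsilon$, with integer $n_i$ and arbitrary complex $a_i$, some or all of which may be zero. Choose $s$ proportional to $\epsilon$. Then Theorem 1(b) applies for all small $\epsilon$. By (3) and Theorem 1(c), the reduction of any tensor integral to level zero has no pole at $\epsilon=0$.

The dimension of $\mathcal H(s)$ is the number of regular sets minus the rank of (6). For integer powers the right-hand side of (6) keeps only the term $j=0$. The relations among subdiagrams that appear at special kinematics (compare [20]) are all consequences of this system.

#### 4.4.2 The resonant case

Changing $s$ by an integer vector only relabels the lattice. We may therefore assume $|\operatorname{Re}s_i|\le\frac12$. By (5), Theorem 1(a) then applies with

$$
w=\lfloor (N+1)/2\rfloor
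$$

for every dimension and all powers. At such values individual integrals may diverge, and the theorem is a statement about the recurrences (2).

## 5 Conclusion

The reduction of [1] extends to any number of legs, arbitrary complex powers and all kinematic points. The kernels of the principal submatrices of $A$ determine a complete finite set of relations. For symbolic powers, the pattern of vanishing minors determines a minimal basis.

We have not identified integrals that are related by a permutation of the powers. We also do not claim that every form allowed by Theorem 1(c) occurs as a pole. Solving (6) for the basis of Theorem 2 can introduce further denominators, so at special powers one should return to (6). The reduction is exact at each kinematic point, but numerical stability near a vanishing minor is a separate question.

## Appendix A

We consider the two-point function with $(q_1-q_2)^2=0$ and non-zero squared masses $a\neq b$. This includes the lightlike case. Here

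$$
A=\begin{pmatrix}0&1&1\\1&2a&a+b\\1&a+b&2b\end{pmatrix}.
$$

The only sets that are not regular are $\{0\}$ and $\{0,1,2\}$, with kernel vectors $(1,0,0)$ and $(b-a,1,-1)$. The relations (6) are

$$
[0]=s_1[e_0+e_1]+s_2[e_0+e_2],\qquad (a-b)[e_1+e_2]=[e_0+e_2]-[e_0+e_1].
$$

In the even class, rule (16) selects $[e_0+e_1]$ and $[e_0+e_2]$, and (17) gives $\mu=2$. At $s_1=s_2=0$ these are two tadpoles, and the second relation is the partial fraction decomposition used in [1].

For $a=b$ the set $\{1,2\}$ has corank one, so $[e_1+e_2]$ has level one. In this case

$$
I(\nu)=\frac{\Gamma(\nu_1+\nu_2-D/2)}{\Gamma(\nu_1+\nu_2)}\,a^{D/2-\nu_1-\nu_2},
$$

and therefore

$$
[e_1+e_2]=\frac{s_1+s_2-s_0}{2a\,(s_1+s_2+1)}\,[e_0+e_1].
$$

The denominator belongs to the dense set $F=F_+=\{1,2\}$. The other even integrals of level zero are $[e_0+e_2]=[e_0+e_1]$ and $[0]=(s_1+s_2)[e_0+e_1]$, so this pole cannot be avoided. The hypothesis of Theorem 1(b) thus cannot be dropped.

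## Appendix B

We apply Theorem 2 to the massless on-shell box. The only non-zero entries of $Y$ are $Y_{13}=Y_{31}=x$ and $Y_{24}=Y_{42}=y$, and $\det A=-2xy(x+y)$. The regular sets are:

- the empty set and the four sets $\{0,i\}$;
- $\{1,3\}$, $\{2,4\}$, $\{0,1,3\}$ and $\{0,2,4\}$;
- all five sets with four elements;
- $E$ itself, if $x+y\ne0$.

Condition (16) with $i=0$ requires $S\triangle\{0\}$ to be regular. For $x+y\neq0$ this leaves the even sets $\{1,3\}$, $\{2,4\}$ and $\{1,2,3,4\}$. All three satisfy the remaining conditions with $j=0$. With $D=\sum_is_i$, and showing only the propagator powers, the master integrals are

$$
I^{(D+2)}(s_1+1,s_2,s_3+1,s_4),\qquad I^{(D+2)}(s_1,s_2+1,s_3,s_4+1),
$$

$$
I^{(D+4)}(s_1+1,s_2+1,s_3+1,s_4+1).
$$

As a check, summing $(-1)^{c(S)}$ by the size of $S$ gives $1-5+10-6+5+1=6$, so $\mu=3$. At $x+y=0$ the last term changes sign and $\mu=2$. Rule (16) then removes the third integral.
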